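\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cM}{\mathring M}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\sR}{\mathsf R}
\newcommand{\e}{\varepsilon}
\newcommand{\oX}{\overline X}
\newcommand{\og}{\overline g}
\newcommand{\ophi}{\overline\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arccot}{arccot}

\title[The X-Ray Transform on Non-Simple AH Manifolds]
{Stability and Instability of the X-Ray Transform on Non-Simple
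Asymptotically Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the normal operator of the geodesic X-ray transform is an
isomorphism of weighted Sobolev spaces on a class of asymptotically hyperbolic
manifolds which may have a hyperbolic trapped set and, in dimension at least
three, boundary conjugate points. Boundary conjugate points always force a
restriction on the Sobolev index. In dimension two they can make the stability
estimate fail for every index.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the recovery of a function $f$ from its integrals
\[
 If(\gamma)=\int_\gamma f\,ds
\]
over the geodesics of an asymptotically hyperbolic manifold. We ask which
geometric hypotheses make the recovery stable. On a compact manifold with
strictly convex boundary it is stable if the manifold is simple \cite{SU04}, if
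it has no conjugate points and a hyperbolic trapped set \cite{Gui17}, or if it
has dimension at least three and a convex foliation \cite{UV16}. On surfaces,
conjugate points make it unstable \cite{MSU15}.

Let $M$ be a compact connected manifold with boundary of dimension $n+1\ge2$,
with interior $\cM$ and boundary defining function $x$. A metric $g$ on $\cM$ is
\emph{asymptotically hyperbolic} (AH) if $\og=x^2g$ is a smooth metric on $M$
and $|dx|_{\og}=1$ on $\p M$. We call a geodesic \emph{trapped} if at least one
of its halves stays in a compact subset of $\cM$. The \emph{trapped set}
consists of the orbits of the geodesic flow for which both halves do. A
non-trapped geodesic has \emph{boundary conjugate points} if it carries a
nonzero Jacobi field tending to zero at both ends. An AH manifold is
\emph{simple} if it has neither trapped geodesics nor boundary conjugate points.
Simple AH manifolds have no conjugate points \cite{GGSU19}. On the other hand,
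a non-trapping AH manifold without conjugate points need not be simple
\cite{EG21a}.

As in \cite{SU04}, we measure the data through the normal operator
\[
 \N_gf(z)=I^*If(z)=\int_{S^*_z\cM}If\,d\mu_g,\qquad f\in C_c^\infty(\cM),
\]
where $If$ is regarded as a flow invariant function on the unit cosphere bundle.
Let $H_0^s=H_0^s(M,dV_g)$ be the Sobolev spaces of the metric $g$. Using the
inversion formulas of \cite{BC91} on hyperbolic space, Eptaminitakis
\cite{Ept22} proved that on a simple AH manifold $I$ and $\N_g$ are injective on
$x^\delta L^2$ for $\delta>-n/2$, and that
\begin{equation}\label{eq:stab}
 \|u\|_{x^\delta H_0^s}\le C\|\N_gu\|_{x^\delta H_0^{s+1}}
\end{equation}
for $|\delta|<n/2$ and $s\ge0$. Eptaminitakis and Grebnev \cite{EGr26} recently
showed, also for simple manifolds, that $\N_g$ is onto between these spaces.
Without simplicity, injectivity on $xC^\infty(M)$ is known when there are no
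conjugate points and the trapped set is empty or hyperbolic \cite{GGSU19}. There
are also local results near $\p M$ for $n\ge2$ under an evenness assumption
\cite{EG21b}. The introduction of \cite{Ept22} asks whether stability persists
in the presence of trapped geodesics, and in the presence of boundary conjugate
points. We address both questions under the following hypotheses.
\begin{itemize}
\item[(H1)] There are no conjugate points in $\cM$.
\item[(H2)] The trapped set is empty or is a hyperbolic set for the geodesic flow.
\item[(H3)] No trapped geodesic carries a nonzero bounded normal Jacobi field.
\end{itemize}
For non-trapping manifolds they reduce to (H1). Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(\cM^{n+1},g)$ be an AH manifold satisfying \textup{(H1)--(H3)} and let
$|\delta|<n/2$. Assume either that
\begin{itemize}
\item[(a)] $n\ge1$, there are no boundary conjugate points, and $s\in\R$; or that
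\item[(b)] $n\ge2$ and $-1-n/2<s-\delta<n/2$.
\end{itemize}
Then $\N_g$ extends to an isomorphism $x^\delta H_0^s\to x^\delta H_0^{s+1}$, so
that \eqref{eq:stab} holds. In both cases $I$ and $\N_g$ are injective on
$x^{\delta'}L^2(M,dV_g)$ for every $\delta'>-n/2$.
\end{theorem}

Part (a) contains the theorem of \cite{Ept22}. It also applies to every
negatively curved AH manifold, of any topology, and so to all convex cocompact
hyperbolic manifolds. Part (b) includes $s=0$ for all $|\delta|<n/2$. Thus in
dimension at least three the $x^\delta L^2\to x^\delta H_0^1$ estimate holds on
every non-trapping AH manifold without conjugate points. The next two theorems
show that in (b) one can drop neither the restriction on $s$ nor the restriction
on $n$.

\begin{theorem}\label{thm:high}
Let $(\cM^{n+1},g)$ be an AH manifold which satisfies \textup{(H1)--(H3)} and
has boundary conjugate points. There is an $s_0$, depending only on $n$, such
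that for $s>s_0$ and $|\delta|<n/2$ the operator $\N_g$ has no bounded extension
$x^\delta H_0^s\to x^\delta H_0^{s+1}$. If $n\ge2$, there is moreover a
$u\in x^\delta L^2\setminus x^\delta H_0^s$ with $\N_gu\in x^\delta H_0^{s+1}$.
\end{theorem}

In particular, a non-trapping AH manifold without conjugate points is simple if
and only if $\N_g:H_0^s\to H_0^{s+1}$ is an isomorphism for all $s$.

\begin{theorem}\label{thm:surface}
There is a non-trapping AH surface without conjugate points on which, for every
$s\in\R$ and $|\delta|<1/2$, there is no constant $C$ such that \eqref{eq:stab}
holds for all $u\in C_c^\infty(\cM)$.
\end{theorem}

The proof of Theorem \ref{thm:main} rests on a splitting $\N_g=P+Q$, where $Q$
couples the two ends of the geodesics close to those with boundary conjugate
points. We show that $P$ is elliptic in the 0-calculus of Mazzeo and Melrose
\cite{MM87}. For this we carry the wavefront set argument of Guillarmou
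\cite{Gui17}, which uses \cite{DG16}, up to the boundary of the compactified
phase space of \cite{GGSU19}. The parametrices of \cite{Ept22} for simple local
models then patch together to a parametrix for $P$. The operator $Q$ lies
outside the 0-calculus. We estimate it directly, and for $n\ge2$ it is a compact
perturbation in the range (b). Finally, a function in the nullspace vanishes to
infinite order at $\p M$, so the injectivity theorem of \cite{GGSU19} applies.
Following \cite{GGSU19} we deduce the vanishing from short geodesics, but we use
a rescaling argument which needs no asymptotic expansion.

We do not know whether the range in (b) is optimal, or whether (H3) can be
removed. Manifolds with interior conjugate points are not treated here.

Sections \ref{sec:flow} and \ref{sec:calc} contain the background and the
results that we quote. The operators $P$ and $Q$ are studied in Sections
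\ref{sec:P} and \ref{sec:Q}, and the nullspace in Section \ref{sec:null}.
Theorem \ref{thm:main} is proved in Section \ref{sec:stab}, and Theorems
\ref{thm:high} and \ref{thm:surface} in Section \ref{sec:loss}.

\section{Geodesic Flow and Jacobi Fields on AH Manifolds}\label{sec:flow}

We assume (H1)--(H3) from now on, and begin by recalling the setting of
\cite[\S2]{GGSU19}. Choose $x$ so that $g=x^{-2}(dx^2+h_x)$ on a small collar
$\{x\le\e_0\}$, on which the curvature is negative. Write unit covectors there
as $\zeta\,dx/x+\eta\cdot dy$, so that $\zeta^2+x^2|\eta|^2=1$ with
$|\eta|=|\eta|_{h_x}$. Allowing $x=0$ extends $S^*\cM$ to a non-compact manifold
$S^*M$ with boundary $\p_-S^*M\cup\p_+S^*M$, where
$\p_\pm S^*M=\{x=0,\ \zeta=\mp1\}$. Near the boundary $(x,y,\eta)$ are
coordinates, so the projection $\pi:S^*M\to M$ is a submersion. The generator of
the geodesic flow $\varphi_t$ is $X=x\oX$, where
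\begin{equation}\label{eq:X}
 \oX=\zeta\p_x+x(h_x^{-1}\eta)\cdot\p_y
 -\big(x|\eta|^2+\tfrac12x^2\p_x|\eta|^2\big)\p_\zeta
 -\tfrac12x\,\p_y|\eta|^2\cdot\p_\eta
\end{equation}
is smooth and transversal to $\p S^*M$. The parameter of its flow $\ophi_\tau$
is $\og$-arclength. If $d\lambda$ is the Liouville measure, then $x\,d\lambda$
is a smooth positive density on $S^*M$, invariant under $\ophi_\tau$. The space
$\G$ of oriented non-trapped geodesics is an open subset of $\p_-S^*M$, with
measure $dy\,d\eta$.

In the collar, \eqref{eq:X} gives $X\log x=\zeta$,
$X\zeta\le-\frac12(1-\zeta^2)$ and $|X|\eta|^2|\le C|\eta|^2|Xx|$. Hence along a
segment in the collar $x$ has no interior minimum, $|\eta|$ varies by a bounded
factor, and the $\og$-length $\int x\,dt$ is at most $C\max x$. Since
$x|\eta|\le1$, a geodesic on which $|\eta|$ is somewhere large stays in
$\{x\le C/|\eta|\}$ and has $\og$-length at most $C/|\eta|$. Thus for each $c>0$,
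\begin{equation}\label{eq:proper}
 \text{the orbit segments of $\og$-length $\ge c$ lie in a fixed compact subset
 of }S^*M.
\end{equation}

An escaping end of an orbit can be parametrized by the height $x$, as
$(x,y_x,\eta_x)$. By \eqref{eq:X},
\begin{equation}\label{eq:end}
 y_x=y_0\pm\tfrac12x^2h_0^{-1}\eta_0+O(x^3),
\end{equation}
with the plus sign on incoming ends. The expansion is locally uniform and may be
differentiated in $(y_0,\eta_0)$. If $W$ is a variation of the orbit and $J$ is
the associated normal Jacobi field, then wherever $|\zeta|\ge1/2$ we have
\begin{equation}\label{eq:J}
 \tfrac12|dy_x(W)|_{h_x}\le x|J|_g\le|dy_x(W)|_{h_x}.
\end{equation}
So $J$ decays exponentially along the end if $dy_0(W)=0$, and is unbounded
otherwise. In the first case we say that $J$ \emph{vanishes} at the endpoint in
$\p S^*M$.

The symplectic form, that is the Wronskian, identifies the covectors at
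$v\in S^*\cM$ which annihilate $X$ with the normal Jacobi fields along the
geodesic through $v$. The identification is flow invariant, so it extends to
$v\in\p S^*M$. In both cases the fields vanishing at $v$ form a Lagrangian
subspace, and they arise from the variations in $\ker d\pi_v$. Therefore
\emph{such a covector annihilates $\ker d\pi_v$ exactly when its Jacobi field
vanishes at $v$.}

Let $\sR$ be the measure on $S^*M\times S^*M$ obtained by pushing forward
$x\,d\lambda(v)\,d\tau$, $\tau>0$, under $(v,\tau)\mapsto(v,\ophi_\tau v)$.
Primes will denote variables on the right factor. Then $(xx')^{-1}\sR$ is the
Schwartz kernel of $F\mapsto\int_0^\infty F\circ\varphi_t\,dt$, and
\begin{equation}\label{eq:NR}
 \int u\,\N_gf\,dV_g=2\int u(\pi v)f(\pi v')\,(xx')^{-1}d\sR(v,v').
\end{equation}

\begin{proposition}[\cite{GGSU19,DG16,Gui17}]\label{prop:quoted}
Under \textup{(H1)} and \textup{(H2)} the following hold.
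\begin{itemize}
\item[(i)] If $f\in xC^\infty(M)$ and $If=0$ on $\G$, then $f=0$.
\item[(ii)] The trapped geodesics fill a null set of $S^*\cM$, and $\sR$ is
locally finite on $(S^*\cM)^2$. At an interior point $(v,v')$ with $v\ne v'$,
each element of the wavefront set of $\sR$ is a pair of covectors annihilating
$X$, whose Jacobi fields $J_1,J_2$ satisfy one of two conditions:
\begin{itemize}
\item[$\bullet$] $v'=\varphi_tv$ for some $t>0$, and $J_2=-J_1$;
\item[$\bullet$] $v$ is trapped forward and $J_1$ decays exponentially as
$t\to+\infty$, while $v'$ is trapped backward and $J_2$ decays exponentially as
$t\to-\infty$.
\end{itemize}
\item[(iii)] $\N_g$ is an elliptic pseudodifferential operator of order $-1$ on
$\cM$.
\end{itemize}
\end{proposition}

Part (i) is \cite[Theorem 1]{GGSU19}. Parts (ii) and (iii) are proved in
\cite[\S\S2, 4, 5]{Gui17}, using \cite{DG16}, for compact manifolds with
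strictly convex boundary; the second condition in (ii) describes the set written
$E_-^*\times E_+^*$ there. We apply these results to $\{x\ge\e\}$ for small
$\e$, a set which geodesics never re-enter. By (ii) and Santal\'o's formula,
\begin{equation}\label{eq:santalo}
 \langle\N_gf,f\rangle_{L^2(M,dV_g)}=\|If\|^2_{L^2(\G)},\qquad f\in C_c^\infty(\cM).
\end{equation}

Let $\cB\subset\G$ be the set of geodesics with boundary conjugate points.

\begin{lemma}\label{lem:jacobi}
\textup{(i)} A normal Jacobi field which vanishes at a finite time and decays
exponentially in one time direction is zero. \textup{(ii)} $\cB$ is a compact
subset of $\G$.
\end{lemma}

\begin{proof}
(i) Suppose that $J(0)=0$ and that $J$ decays as $t\to\infty$. The curvature is
bounded, so $\dot J$ also decays exponentially. By (H1) the index form of the
geodesic is nonnegative on normal fields in $H^1(\R)$. It vanishes on
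$1_{[0,\infty)}J$, so this field solves the Jacobi equation on $\R$. Hence it is
zero.

(ii) Let $\gamma_j\in\cB$, with decaying fields $J_j$ normalized so that
$\max|J_j|=|J_j(0)|=1$. In the collar $|J_j|^2$ is strictly convex where it is
positive, so $\gamma_j(0)\in\{x\ge\e_0\}$. The $\ddot J_j$ are uniformly
bounded, hence so are the $\dot J_j$. A subsequence therefore converges to a
geodesic $\gamma$ with a nonzero bounded normal Jacobi field. By (H3),
$\gamma\in\G$, and by \eqref{eq:J}, $\gamma\in\cB$.
\end{proof}

We also need the classical Riccati bound \cite[\S2]{Ebe73}. If there are no
conjugate points, the curvature is greater than $-\kappa^2$, and $J$ is a normal
Jacobi field with $J(0)=0$, then
\begin{equation}\label{eq:green}
 |\dot J(t)|\le\kappa\coth(\kappa t)|J(t)|,\qquad t>0.
\end{equation}

\section{Weighted Sobolev Spaces and the 0-Calculus}\label{sec:calc}

Write $H^{s,\delta}=x^\delta H_0^s(M,dV_g)$, with norm $\|\cdot\|_{s,\delta}$.
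For an integer $s\ge0$ and $u$ supported in a boundary chart,
\begin{equation}\label{eq:norm}
 \|u\|_{s,\delta}^2\asymp\sum_{|\alpha|\le s}\int
 x^{2|\alpha|-2\delta-n}\|\p_{x,y}^\alpha u(x,\cdot)\|^2_{L^2(dy)}\frac{dx}x.
\end{equation}
We use the following standard facts. The space $C_c^\infty(\cM)$ is dense in
$H^{s,\delta}$, and the dual of $H^{s,\delta}$ is $H^{-s,-\delta}$. Complex
interpolation acts linearly on $(s,\delta)$. The inclusion
$H^{s+\theta,\delta+\theta}\subset H^{s,\delta}$ is compact for $\theta>0$.
Finally, $x^{|\alpha|}|\p^\alpha u|\le Cx^\delta\|u\|_{s,\delta}$ if
$s>|\alpha|+(n+1)/2$.

The stretched product $M_0^2$ is the blow-up of $M^2$ along the boundary of the
diagonal. In local coordinates its front, left and right faces are defined by
\[
 x_f=(x^2+x'^2+|y-y'|^2)^{1/2},\qquad x_\ell=x/x_f,\qquad x_r=x'/x_f.
\]
Kernels are taken with respect to $dV_g$. The class $\Psi_0^{m,a,b,c}$ consists
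of the operators whose kernel lifts to $x_\ell^ax_r^bx_f^c$ times a distribution
which is conormal of order $m$ to the lifted diagonal and otherwise smooth on
$M_0^2$. We omit $c$ when it is zero. We quote two facts from \cite{Maz91}, in
the form used in \cite[Proposition 3.3 and the proof of Proposition 6.1]{Ept22}.

\begin{proposition}\label{prop:calc}
\textup{(i)} An element of $\Psi_0^{m,a,b,c}$ is bounded
$H^{s,\delta}\to H^{s-m,\delta'}$ for all $s\in\R$ if $a>n/2+\delta'$,
$b>n/2-\delta$ and $c\ge\delta'-\delta$. The same holds for polyhomogeneous
kernels with index sets $\ge a,b,c$ at the three faces.

\textup{(ii)} If $P\in\Psi_0^{-1,n,n}$ is elliptic, there is a
$B^\flat\in\bigcap_a\Psi_0^{1,a,a}$ with $Id-B^\flat P\in\Psi_0^{-\infty,n,n}$.
\end{proposition}

For simple manifolds we use the following result.

\begin{proposition}[{\cite[Propositions 4.4 and 6.1]{Ept22}}]\label{prop:simple}
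If $g$ is simple, then $\N_g\in\Psi_0^{-1,n,n}$ is elliptic. Moreover, there is
a $B\in\Psi_0^{1,n+1,n+1}$ such that $Id-B\N_g$ has order $-\infty$ and index
sets $\ge n,n,1$ at the left, right and front faces.
\end{proposition}

\section{The Pseudodifferential Part of the Normal Operator}\label{sec:P}

By Lemma \ref{lem:jacobi} we can choose $\chi\in C_c^\infty(\G;[0,1])$ equal to
$1$ near $\cB$ and invariant under reversal of orientation. If $\cB=\emptyset$
we take $\chi=0$. Let $\cK\subset\G$ be a compact neighborhood of $\supp\chi$.
For small $\e$, each geodesic in $\cK$ meets $\{x\le\e\}$ in an incoming end and
an outgoing end, separated by time at least $1$, on which $|\zeta|\ge1/2$. We
will decrease $\e$ further in Section \ref{sec:Q}. Let
$\psi\in C_c^\infty([0,\e);[0,1])$ equal $1$ near $0$. Define
$\chi_-\in C^\infty(S^*M)$ to be $\chi\psi(x)$ on these incoming ends and zero
elsewhere, and define $\chi_+$ in the same way on the outgoing ends. Set
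\begin{equation}\label{eq:defQ}
 \int u\,Qf\,dV_g=2\int\chi_-(v)\chi_+(v')\,u(\pi v)f(\pi v')\,(xx')^{-1}d\sR,
 \qquad P=\N_g-Q.
\end{equation}
Reversing orientation shows that $P$ and $Q$ are symmetric.

\begin{lemma}\label{lem:model}
Each $p\in\p M$ has a neighborhood which is isometric, smoothly up to the
boundary, to an open subset of a simple AH manifold $(M_p,g_p)$. The
$\og_p$-length of the $g_p$-geodesic segment from $z$ to $z'$ tends to zero as
$z,z'\to p$.
\end{lemma}

\begin{proof}
Take coordinates $y$ centered at $p$ with $h_0(p)=dy^2$, and a cutoff
$\beta\in C_c^\infty(\R^{n+1};[0,1])$ equal to $1$ near $0$. On the upper half
space put
\[
 g_p=x^{-2}\big(dx^2+dy^2+\beta(x/r,y/r)(h_x-dy^2)\big).
\]
This metric is hyperbolic outside a bounded set, so it is AH on the closed ball.
After a dilation by $1/r$, $x^2g_p$ tends to the Euclidean metric in $C^\infty$
as $r\to0$. Hence the curvature of $g_p$ tends to $-1$ uniformly. For small $r$
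we obtain a negatively curved Cartan--Hadamard manifold, which is simple.

If the last assertion failed, \eqref{eq:proper} would give a limiting geodesic
with both endpoints at $p$. By \eqref{eq:end}, the points at height $x$ on its
two ends would be at distance $O(x)$. This is impossible, since $g_p$-geodesics
minimize length.
\end{proof}

\begin{proposition}\label{prop:P}
The kernel of $P$ is in $(xx')^nC^\infty$ away from the diagonal of $M^2$. Near
$(p,p)$, $p\in\p M$, it differs from the kernel of $\N_{g_p}$ by an element of
$(xx')^nC^\infty$. The operator $P$ is an elliptic element of $\Psi_0^{-1,n,n}$.
\end{proposition}

\begin{proof}
By (H1), the map $(v,t)\mapsto(\pi v,\pi\varphi_tv)$ is a local diffeomorphism
for $t>0$. Thus the kernel of $Q$ is smooth on $\cM^2$, and Proposition
\ref{prop:quoted}(iii) describes $P$ there. By symmetry it remains to work in a
small neighborhood $\mathcal W$ of a point $(z_0,z_0')$ with $z_0\in\p M$.

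Consider the geodesic segments whose pair of endpoints lies in $\mathcal W$. If
$z_0=z_0'=p$, discard the $g_p$-segments. By Lemma \ref{lem:model} these are
$g$-geodesic segments, and their contribution to \eqref{eq:NR} is the kernel of
$\N_{g_p}$. Every other segment leaves the neighborhood in that lemma. So in all
cases the remaining segments have $\og$-length at least some $c>0$. Let $\sR'$
be the part of $\sR$ coming from them. By \eqref{eq:proper}, $\pi\times\pi$ is
proper on its support.

Let $(v,v')\in\supp\sR'$ lie over $(z_0,z_0')$. The lower bound on the length
forces $v\in\p_-S^*M$ and $v'\notin\p_-S^*M$, so $v\neq v'$. The discarded
segments are too short to join small neighborhoods of $v$ and $v'$, and so
$\sR'=\sR$ near $(v,v')$. Take disjoint flow boxes for $\oX$ around $v$ and
$v'$. A segment joining them can be lengthened or shortened independently at its
two ends. Therefore $\sR=d\tau\,d\tau'\otimes\mathsf S$ on the product of the
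boxes, where $\mathsf S$ is a measure on the product of two transversals. These
may be placed in the interior. This formula extends $\sR$ across $x=0$ and
$x'=0$, and it shows that the description in Proposition \ref{prop:quoted}(ii)
remains valid at $(v,v')$.

If $v$ and $v'$ are the endpoints of a geodesic in $\cB$, then
$1-\chi_-\otimes\chi_+$ vanishes near $(v,v')$. Otherwise, consider a covector
as in Proposition \ref{prop:quoted}(ii) which annihilates the fibers of
$\pi\times\pi$. Its fields $J_1$ and $J_2$ vanish at $v$ and $v'$ respectively.
Under the first condition, $J_1=-J_2$ is zero by Lemma \ref{lem:jacobi}(i) if
$v'$ is interior, and by the definition of $\cB$ if it is not. Under the second
condition, $J_1=0$ by (H3). Likewise $J_2=0$, by Lemma \ref{lem:jacobi}(i) if
$v'$ is interior and by (H3) if it is not.

So the wavefront set of $(1-\chi_-\otimes\chi_+)\sR'$ contains no covector
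conormal to the fiber over $(z_0,z_0')$. By \cite[\S8.2]{Hor90}, its
push-forward is a smooth multiple of $dV_{\og}\otimes dV_{\og}$ near
$(z_0,z_0')$. Since $dV_{\og}=x^{n+1}dV_g$, its contribution to the kernel of
$P$ lies in $(xx')^nC^\infty$. Finally, kernels in $(xx')^nC^\infty(M^2)$ belong
to $\Psi_0^{-\infty,n,n,2n}$, so the last assertion follows from Proposition
\ref{prop:simple}.
\end{proof}

\section{The Contribution of Boundary Conjugate Points}\label{sec:Q}

For a geodesic in $\cK$, let $(y_x,\eta_x)$ be its data at height $x$ on the
incoming end and $(y'_{x'},\eta'_{x'})$ its data at height $x'$ on the outgoing
end. Each pair gives local coordinates on $\G$, depending smoothly on
$x,x'\in[0,\e]$. Put $m=\max(x,x')$. The set $\cB$ is the critical set of the
map $(y_0,y_0')$. The following lemma limits the rate at which
$(y_x,y'_{x'})$ degenerates as $m\to0$.

\begin{lemma}\label{lem:jacobian}
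If $\e$ is small, then for all $x,x'\in[0,\e]$ and all $W\in T\G|_{\cK}$,
\[
 |dy_x(W)|+|dy'_{x'}(W)|\ge cm^2|W|.
\]
\end{lemma}

\begin{proof}
By symmetry and continuity assume $0<x\le x'$. The maps $y_x$ are submersions,
uniformly in $x$. After changing $W$ by $O(|dy_x(W)|)$ and normalizing, we may
therefore assume that $dy_x(W)=0$ and $|W|=1$. The Jacobi field of $W$ vanishes
at height $x$ on the incoming end. By \eqref{eq:green} it satisfies
$|\dot J|\le C|J|$ on the outgoing end.

Put $\sigma=|dy'_{x'}(W)|$. The passage from height $x'$ to height $x'/2$ takes
bounded time, so \eqref{eq:J} gives $|dy'_{x'/2}(W)|\le C\sigma$. Using
\eqref{eq:end} at these two heights we find
\[
 |dy_0'(W)|\le C\sigma+Cx'^2,\qquad
 x'^2|d(h_0^{-1}\eta_0')(W)|\le C\sigma+Cx'^3.
\]
Since $(y_0',h_0^{-1}\eta_0')$ are coordinates, $1\le C(\sigma x'^{-2}+x')$. For
small $\e$ this gives $\sigma\ge cx'^2$.
\end{proof}

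We will have to integrate the logarithmic derivative of a small Jacobian. The
next lemma does this by Taylor approximation on short intervals, a device
familiar from the work of Yomdin \cite{Yom87}.

\begin{lemma}\label{lem:log}
Let $\mathcal F$ be a bounded subset of $C^\infty([0,1];\R)$ and let $\theta>0$.
There is a $C$ such that $\int_0^1|D'|/|D|\le C\tau^{-\theta}$ whenever
$D\in\mathcal F$ and $|D|\ge\tau$ on $[0,1]$, $0<\tau\le1$.
\end{lemma}

\begin{proof}
We may assume that $D>0$ and that $\tau$ is small. Divide $[0,1]$ into
$\lceil\tau^{-\theta/2}\rceil$ equal intervals. On each of them let $p$ be a
Taylor polynomial of $D$ of a fixed degree $N>4/\theta$. Then
$|D-p|+|D'-p'|\le C\tau^2\le\tau/2$. Hence $\tau/2\le p\le C$ and
$|D'|/D\le2|p'|/p+1$. Since $p$ has at most $N$ intervals of monotonicity, the
integral of $|p'|/p$ over the interval is at most $N\log(2C/\tau)$. The sum over
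all intervals is $O(\tau^{-\theta/2}|\log\tau|)$.
\end{proof}

On the ends, $d\mu_g=x^n|\zeta|^{-1}(\det h_x)^{-1/2}d\eta$ and
$|dt|=|dx'|/(x'|\zeta'|)$. Use a partition of unity on $\supp\chi$ and the
coordinates $(y,\eta)=(y_x,\eta_x)$. Then \eqref{eq:defQ} expresses $Qf(x,y)$ as
a finite sum of terms
\begin{equation}\label{eq:Qloc}
 x^n\int_0^\e T_a[f(x',\cdot)](y)\,\frac{dx'}{x'},\qquad
 T_aF(y)=\int a(x,x',y,\eta)\,F\big(\Phi(x,x',y,\eta)\big)\,d\eta .
\end{equation}
Here $\Phi=y'_{x'}$ and $a\ge0$ are smooth up to $x=0$ and $x'=0$. We choose the
partition fine enough, and then $\e$ small enough, that $a(x,x',\cdot)$ is
supported in a cube in the coordinates $(y,\eta)$ and also in a cube in the
coordinates $(y',\eta')=(y'_{x'},\eta'_{x'})$. Both cubes are to lie in $\cK$
and in the domains of both charts. Put $A=\p_\eta\Phi$ and $D=\det A$. On these
cubes Lemma \ref{lem:jacobian} gives
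\begin{equation}\label{eq:Ainv}
 \|A^{-1}\|\le Cm^{-2},\qquad |D|\ge cm^{2n}.
\end{equation}
If $\p$ is one of $\p_x,\p_{x'},\p_{y^i}$, then for fixed $F$,
\begin{equation}\label{eq:commute}
 \p(T_aF)=T_{\p a}F+\sum_jT_{a\p\Phi^j}(\p_jF).
\end{equation}

\begin{lemma}\label{lem:T}
\textup{(i)} For every smooth amplitude $a$ with support as above and every
$\theta>0$,
\[
 \|T_aF\|_{L^2}\le C\|F\|_{L^2},\qquad
 \|T_a\p_jF\|_{L^2}\le Cm^{-2-\theta}\|F\|_{L^2}.
\]
\textup{(ii)} The kernel of $Q$ is $(xx')^nq(x,y,x',y')$, where $q\ge0$ is
smooth on $\{m>0\}$ and $|\p^\alpha q|\le C_\alpha m^{-4(n+|\alpha|)}$.
\end{lemma}

\begin{proof}
(i) For $w\ge0$ supported in $\supp a$, the Cauchy--Schwarz inequality and the
change of variables $(y,\eta)\mapsto(y',\eta')$ give
\begin{equation}\label{eq:schur}
 \|T_wF\|^2_{L^2}\le C\Big(\sup_y\int w\,d\eta\Big)
 \Big(\sup_{y'}\int w\,d\eta'\Big)\|F\|_{L^2}^2 .
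\end{equation}
This proves the first bound. Let $L_j=\sum_i(A^{-1})_{ij}\p_{\eta_i}$. This is
the coordinate field $\p/\p y'^j$ in the local coordinates $(y,y')$, so it
preserves the density $|D|\,dy\,d\eta$. Integrating by parts,
\[
 T_a\p_jF=\int a\,L_j(F\circ\Phi)\,d\eta
 =\int\Big(a\frac{L_jD}D-L_ja\Big)F(\Phi)\,d\eta .
\]
Let $w$ be the absolute value of the last amplitude. By \eqref{eq:Ainv},
\[
 w\le Cm^{-2}\big(1+|\p_\eta D|/|D|\big).
\]
In the coordinates $(y',\eta')$ we have
$L_j=\p_{y'^j}+O(m^{-2})\cdot\p_{\eta'}$, and
$\p_{y'^j}D/D=\tr(A^{-1}\p_{y'^j}A)=O(m^{-2})$. Hence also
\[
 w\le Cm^{-2}\big(1+|\p_{\eta'}D|/|D|\big).
\]
Apply Lemma \ref{lem:log}, with $\tau=cm^{2n}$, along the coordinate lines in
$\eta$ and in $\eta'$. It shows that both suprema in \eqref{eq:schur} are
$O(m^{-2-\theta})$.

(ii) The term \eqref{eq:Qloc} contributes
\begin{equation}\label{eq:q}
 (\det h_{x'})^{-1/2}\sum_{\eta:\ \Phi(x,x',y,\eta)=y'}a/|D|
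\end{equation}
to $q$. This is nonnegative, and smooth where $m>0$. Derivatives of $A^{-1}$ of
order $l$ are $O(m^{-2-2l})$, so repeated integration by parts gives
$|T_a\p^\beta F|\le Cm^{-4|\beta|}\|F\|_{L^\infty}$. Together with
\eqref{eq:commute}, this shows that
$\|\p^\alpha q\|_{L^1(dy')}\le Cm^{-4|\alpha|}$. Now use the embedding
$W^{n,1}(\R^n)\subset L^\infty(\R^n)$.
\end{proof}

\begin{proposition}\label{prop:Q}
Let $n\ge2$, $|\delta|<n/2$ and $-1-n/2<s-\delta<n/2$. Then for some $\theta>0$
the operator $Q:H^{s-\theta,\delta-\theta}\to H^{s+1+\theta,\delta+\theta}$ is
bounded.
\end{proposition}

\begin{proof}
We first show that for an integer $k\ge0$,
\begin{equation}\label{eq:Qint}
 Q:H^{k,\delta_1}\to H^{k+1,\delta_2}\quad\text{if}\quad
 \delta_1>k-\tfrac n2,\quad\delta_2<\tfrac n2,\quad\delta_2<\delta_1+n-1.
\end{equation}
Put
\[
 E(x')=\sum_{|\beta|\le k}x'^{\,|\beta|-\delta_1-n/2}\|\p_y^\beta f(x',\cdot)\|_{L^2},
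\]
so that $\|E\|_{L^2(dx'/x')}\le C\|f\|_{k,\delta_1}$ by \eqref{eq:norm}. Let
$|\alpha|\le k+1$. By \eqref{eq:commute}, $x^{|\alpha|}\p^\alpha Qf$ is a sum of
terms $x^{n+j}\int T_a[\p_y^\beta f(x',\cdot)]\,dx'/x'$, with smooth amplitudes
and $j=|\beta|\le k+1$. By Lemma \ref{lem:T}(i), $x^{-\delta_2-n/2}$ times the
$L^2(dy)$ norm of such a term is at most $C\int_0^\e\kappa_j(x,x')E(x')\,dx'/x'$,
where
\[
 \kappa_0=x^{n/2-\delta_2}x'^{\,n/2+\delta_1},\qquad
 \kappa_j=x^{n/2-\delta_2+j}x'^{\,n/2+\delta_1-j+1}m^{-2-\theta}\quad(j\ge1).
\]
All the exponents of $x$ and $x'$ are positive. For $j\ge1$ their sum is
$n+1+\delta_1-\delta_2>2$. So for small $\theta$ each $\kappa_j$ is bounded by a
positive power of $xx'$, and it defines a Hilbert--Schmidt operator on
$L^2((0,\e),dx/x)$. This proves \eqref{eq:Qint}.

Let $(s,\delta)$ be as in the statement, with $s\ge0$. For
$k=\lfloor s\rfloor$ and $k=\lceil s\rceil$ we have $k-s>-1\ge1-n$. Hence
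\eqref{eq:Qint} applies with $\delta_1=\delta-\theta+k-s$ and
$\delta_2=\delta+\theta$ if $\theta$ is small. By interpolation,
\begin{equation}\label{eq:Qweight}
 Q:H^{s,\delta-\theta}\to H^{s+1,\delta+\theta}.
\end{equation}
The operator $Q$ is symmetric, and our range of indices is invariant under
$(s,\delta)\mapsto(-s-1,-\delta)$. So \eqref{eq:Qweight} follows for $s\le-1$ by
duality, and then for $-1<s<0$ by interpolation with $\delta$ fixed. Finally,
Lemma \ref{lem:T}(ii) shows that $Q:H^{s-1,N}\to H^{s+2,-N}$ is bounded for
large $N$. Interpolating between this bound and \eqref{eq:Qweight}, close to the
latter, gives the proposition.
\end{proof}

\section{Boundary Behavior of the Nullspace}\label{sec:null}

Throughout this section $u\in C^\infty(\cM)$ satisfies $u=O(x^{a_0})$ for some
$a_0>0$, and $Iu=0$ on $\G$. If $n=1$ we assume in addition that $Pu=0$. For
$0<a<b$ we use the weight
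\[
 \omega(t)=\max(t^a,t^b),\qquad\text{which satisfies }\
 \omega(tt')\le\omega(t)\omega(t').
\]
To \emph{rescale at} a point $z_0=(x_0,y_0)$ of the collar means to take
$h_0$-normal coordinates $y$ centered at $y_0$ and to divide $(x,y)$ by $x_0$.
The point $z_0$ becomes $(1,0)$. As $x_0\to0$, the rescaled metric multiplied by
$x^2$ tends to $dx^2+dy^2$ in $C^\infty$ on compact subsets of the closed half
space, uniformly in $y_0$.

\begin{lemma}\label{lem:elliptic}
If $u=O(x^a)$, then for every $\alpha$ and all $z_0$ sufficiently close to $\p M$,
\[
 x_0^{|\alpha|}|\p^\alpha u(z_0)|\le C_\alpha S(z_0),\qquad
 S(z_0)=\sup_{z'\in\cM}\frac{|u(z')|}{\omega(x'/x_0)} .
\]
\end{lemma}

\begin{proof}
Let $n\ge2$. We use a normal operator with a cutoff in the directions, as in
\cite{FSU08,UV16}. Let $\sigma\in C_c^\infty((-1,1))$ be even and nonnegative,
with $\sigma(0)>0$. Near $\p M$ the geodesics with $\zeta\in\supp\sigma$ have
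large $|\eta|$ and are not trapped. So there
\[
 \cA u(z):=\int_{S_z^*\cM}\int_\R\sigma(\zeta(v))\,u(\pi\varphi_tv)\,dt\,d\mu_g(v)=0.
\]
Rescale at $z_0$ and let $z$ range over a fixed neighborhood of $(1,0)$. Using
an even cutoff in $t$, write $\cA=\cA_1+\cA_2$, with $|t|\le2$ in $\cA_1$ and
$|t|\ge1$ in $\cA_2$.

The operator $\cA_1$ is a properly supported pseudodifferential operator of
order $-1$. Its principal symbol at a unit covector $\xi$ is a positive multiple
of the integral of $\sigma(\zeta)$ over the unit vectors orthogonal to $\xi$
\cite{FSU08}. Since $n\ge2$, some of these have $\zeta=0$, and $\cA_1$ is
elliptic.

The geodesics occurring in $\cA_2$ stay in a fixed compact subset of the closed
half space. In hyperbolic space the map $(v,\tau)\mapsto\pi\ophi_\tau v$, for
$v$ over $z$ and $\tau\neq0$, is a local diffeomorphism up to the boundary. On
the compact set of $(v,\tau)$ in question, this persists for the rescaled
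metrics. Since $dt=d\tau/x'$, we obtain
\[
 \cA_2u(z)=\int k(z,z')u(z')\,\frac{dx'dy'}{x'},
\]
with $k$ smooth up to $x'=0$ and compactly supported in $z'$. Because $a>0$, all
derivatives of $\cA_2u$ are $O(S(z_0))$. The convergence of the rescaled metrics
makes these bounds, and the ellipticity of $\cA_1$, uniform in $z_0$. The
interior elliptic estimate for $\cA_1u=-\cA_2u$ proves the lemma.

Let $n=1$. By Propositions \ref{prop:P} and \ref{prop:calc}(ii), $u=K^\flat u$,
where the kernel of $K^\flat$ is in $x_\ell x_rC^\infty(M_0^2)$. The fields
$x_f\p_x$ and $x_f\p_y$ lift smoothly to $M_0^2$ and are tangent to the front
and right faces. It follows that $x\p_x-j$ and $x\p_y$ both map
$x_\ell^jx_rC^\infty$ to $x_\ell^{j+1}x_rC^\infty$. Choose an integer $k$ with
$2k>b$ and put
\[
 L=\prod_{j=1}^{2k}(x\p_x-j)+(x\p_y)^{2k}.
\]
The kernel of $LK^\flat$ is then $O(x_\ell^{2k+1}x_r)$, and so are all its
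derivatives by $x\p_x$ and $x\p_y$. After integrating in $y'$, we see that these
derivatives of $Lu$ are bounded at $z$ by
\[
 CS(z)\int_0^\infty(1+t)^{-2k-1}\omega(t)\,\frac{dt}t\le CS(z).
\]
The operator $L$ is elliptic and dilation invariant, and $S(z)\le CS(z_0)$ when
$x\asymp x_0$. So the interior estimate after rescaling again proves the lemma.
\end{proof}

\begin{lemma}\label{lem:liouville}
Let $v$ be continuous on the hyperbolic upper half space, with
$|v|\le\omega(x)$. If $v$ integrates to zero over every semicircular geodesic,
then $v=0$.
\end{lemma}

\begin{proof}
We reduce to a classical Abel equation. The function $U(t,y)=v(\sqrt t,y)/t$ is
bounded in $y$, with a bound which is locally integrable in $t\in[0,\infty)$.
The semicircle $(\sqrt t,y\pm\sqrt{r-t}\,e_1)$, $0<t\le r$, has length element
$\sqrt r\,dt/(2t\sqrt{r-t})$. Taking the Fourier transform of the hypothesis in
$y$ gives, as distributions in $\xi$,
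\[
 \int_0^r\frac{\cos(\xi_1\sqrt{r-t})}{\sqrt{r-t}}\,\widehat U(t,\xi)\,dt=0,
 \qquad r>0.
\]
The functions $t^{-1/2}\cos(\xi_1\sqrt t)$ and $t^{-1/2}\cosh(\xi_1\sqrt t)$
have Laplace transforms $\sqrt{\pi/p}\,e^{\mp\xi_1^2/4p}$, so their convolution
is the constant $\pi$. Convolve the equation with the second function and test
against $C_c^\infty(\R^n_\xi)$. This gives $\int_0^r\widehat U\,dt=0$ for all
$r$, and so $U=0$.
\end{proof}

\begin{proposition}\label{prop:flat}
The function $u$ is smooth on $M$ and vanishes to infinite order at $\p M$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:elliptic} it suffices to show that
$a_*=\sup\{a:u=O(x^a)\}$ is infinite. Suppose not, and choose $0<a<a_*<b$. We
select points in the manner of P\'olya peaks. Let $t_j\to0$. Since $u=o(x^a)$,
the function $|u|/\omega(x/t_j)$ attains a positive maximum at some point $z_j$,
of height $x_j$. Thus
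\begin{equation}\label{eq:peak}
 |u(z)|\le|u(z_j)|\frac{\omega(x/t_j)}{\omega(x_j/t_j)}
 \le|u(z_j)|\,\omega(x/x_j),\qquad z\in\cM.
\end{equation}
If $x_j\ge c>0$ along a subsequence, the first inequality would give $u=O(x^b)$
in the limit. Hence $x_j\to0$.

Let $u_j$ be $u/u(z_j)$ rescaled at $z_j$. Then $u_j(1,0)=1$ and
$|u_j|\le\omega(x)$. By \eqref{eq:peak} we have
$S(z)\le|u(z_j)|\omega(x/x_j)$, so Lemma \ref{lem:elliptic} bounds the gradients
of the $u_j$ locally uniformly. A subsequence converges locally uniformly on the
open half space to a function $v$ with $v(1,0)=1$ and $|v|\le\omega(x)$.

By \eqref{eq:X}, each semicircle is a $C^1$ limit of non-trapped geodesics of
the rescaled metrics, parametrized by $\tau$. These meet the boundary
transversally, and along them $|u_j|/x\le Cx^{a-1}$ is uniformly integrable. So
$v$ integrates to zero over each semicircle, contradicting Lemma
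\ref{lem:liouville}.
\end{proof}

\section{Parametrix and Stability Estimates}\label{sec:stab}

Let $\cD$ be a connected open subset of the strip
$\cD_0=\{(s,\delta):|\delta|<n/2\}$. We call an operator $K$
\emph{regularizing on $\cD$} if for each $(s,\delta)\in\cD$ it is bounded
$H^{s-\theta,\delta-\theta}\to H^{s+\theta,\delta+\theta}$ for some $\theta>0$.
Then $K$ is compact on each of these $H^{s,\delta}$. Moreover, \emph{the
nullspace of $Id-K$ in $H^{s,\delta}$ does not depend on $(s,\delta)\in\cD$.}
Indeed, if $u=Ku$, then the set of $(s,\delta)\in\cD$ with $u\in H^{s,\delta}$
is open and closed in $\cD$.

\begin{proposition}\label{prop:parametrix}
There is an operator $B$, bounded $H^{s+1,\delta}\to H^{s,\delta}$ for all
$(s,\delta)\in\cD_0$, such that $K=Id-BP$ is regularizing on $\cD_0$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:P}, $\p M$ is covered by finitely many open sets $U_j$,
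$j\ge1$, such that on $U_j\times U_j$ the kernel of $P$ agrees modulo
$(xx')^nC^\infty$ with that of the normal operator $N_j$ of a simple manifold.
Write $B_jN_j=Id-K_j$ as in Proposition \ref{prop:simple}. On $U_0=\cM$ let
$N_0$ be a properly supported operator differing from $P$ by a smooth kernel,
and let $B_0N_0=Id-K_0$ be a properly supported parametrix identity.

Take a partition of unity $\phi_j\in C_c^\infty(U_j)$ on $M$, and functions
$\tilde\phi_j\in C_c^\infty(U_j)$ equal to $1$ near $\supp\phi_j$. The kernel of
$S_j=\phi_jP-\phi_jN_j\tilde\phi_j$ is in $(xx')^nC^\infty(M^2)$. With
$B=\sum_j\tilde\phi_jB_j\phi_j$ we obtain
\[
 Id-BP=\sum_j\tilde\phi_j\big(K_j\phi_j-B_j[\phi_j,N_j]\tilde\phi_j-B_jS_j\big).
\]
The function $\phi_j(z)-\phi_j(z')$ vanishes on the lifted diagonal and on the
front face. Hence $[\phi_j,N_j]\in\Psi_0^{-2,n,n,1}$. By Proposition
\ref{prop:calc}(i), each term of the sum maps $H^{s,\delta}$ to
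$H^{s+1,\delta'}$ whenever $|\delta|,|\delta'|<n/2$ and $\delta'\le\delta+1$.
The same proposition gives the boundedness of $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (a) we have $Q=0$, and we put $\cD=\cD_0$. In case (b) we put
$\cD=\cD_0\cap\{-1-n/2<s-\delta<n/2\}$. By Propositions \ref{prop:P},
\ref{prop:Q} and \ref{prop:parametrix}, $\N_g:H^{s,\delta}\to H^{s+1,\delta}$ is
bounded for $(s,\delta)\in\cD$, and
\[
 B\N_g=Id-(K-BQ),
\]
where $K-BQ$ is regularizing on $\cD$. In particular $\N_g$ has closed range.

Suppose that $\N_gu=0$. Then $u\in H^{s,\delta}$ for all $(s,\delta)\in\cD$. The
set $\cD$ contains a point with $\delta>0$ and $s>(n+1)/2$; in case (b) take
$1/2<\delta<n/2$. Hence $u\in L^2(M,dV_g)$ and $u=O(x^\delta)$. By Lemma
\ref{lem:T}(ii), $Pu=-Qu$ is smooth in $\cM$, and by ellipticity so is $u$.
Cutting $u$ off near $\p M$ gives functions $u_j\in C_c^\infty(\cM)$ with
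$u_j\to u$ in $L^2$ and $Iu_j\to Iu$ pointwise on $\G$. Since $(0,0)\in\cD$,
Fatou's lemma and \eqref{eq:santalo} give
\[
 \|Iu\|^2_{L^2(\G)}\le\lim_j\langle\N_gu_j,u_j\rangle=0.
\]
The function $Iu$ is continuous on $\G$, so it vanishes there. If $n=1$ we are
in case (a) and $Pu=0$. Thus Proposition \ref{prop:flat} applies, and
Proposition \ref{prop:quoted}(i) yields $u=0$.

The transpose of $\N_g:H^{s,\delta}\to H^{s+1,\delta}$ is $\N_g$ acting on
$H^{-s-1,-\delta}$. It is injective because $(-s-1,-\delta)\in\cD$. So the range
of $\N_g$ is dense as well as closed, and $\N_g$ is an isomorphism.

For the last assertion we may assume $|\delta'|<n/2$, so that
$(0,\pm\delta')\in\cD$. For $u\in x^{\delta'}L^2$ and
$0\le\phi\in C_c^\infty(\cM)$, Tonelli's theorem gives
\[
 \int\phi\,I|u|\,d\lambda=\int|u|\,\N_g\phi\,dV_g\le C_\phi\|u\|_{0,\delta'}.
\]
Thus $Iu$ is defined almost everywhere, and by density its fiber integral is
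$\N_gu$. If $Iu=0$, then $\N_gu=0$ and $u=0$.
\end{proof}

\section{Loss of Stability}\label{sec:loss}

\subsection{High Regularity}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Put $l=4(n+1)$, $j=4n(l+1)$ and $s_0=j+n$. Suppose that
$\N_g:H^{s,\delta}\to H^{s+1,\delta}$ is bounded for some $s\ge s_0$. Then so is
$Q=\N_g-P$. With $q$ as in Lemma \ref{lem:T}, let
\[
 \Lambda(x)=\max_{y,y'}q(x,y,0,y'),\qquad x>0.
\]
At a geodesic in $\cB$ the determinant $D$ vanishes for $x=x'=0$, so it is
$O(x)$ for $x'=0$. All terms in \eqref{eq:q} are nonnegative, and therefore
$\Lambda(x)\ge c/x$ for small $x$. We will show that for small $x$,
\begin{equation}\label{eq:recursion}
 \Lambda(x)\le C\Lambda(x^{3/4})+C .
\end{equation}
Iterating this $O(\log|\log x|)$ times gives $\Lambda(x)\le C|\log x|^C$, which
is a contradiction.

Fix $x$, and let $(y,y')$ attain $\Lambda(x)$. Let $f\ge0$ be a standard bump
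function on the unit $g$-ball about $(x^l,y')$, normalized by
$\int x'^nf\,dV_g=1$. Then $\|f\|_{s,\delta}\le Cx^{-2nl}$. Put
$G_t=t^{-n}Qf(t,\cdot)\ge0$. For $t\ge x$, Lemma \ref{lem:T}(ii) bounds the
first derivatives of $q(t,\cdot)$ by $Cx^{-l}$. Hence
\[
 G_t=q(t,\cdot,0,y')+O(1),\qquad t\ge x.
\]
Put $t=x^{3/4}$ and $r=t^2$. The boundedness of $Q$ and Sobolev embedding give
\[
 \|G_x\|_{C^j}\le Cx^{\delta-n-j-2nl}\le Cx^{-3j/2}=Cr^{-j}.
\]
By Taylor's theorem and the equivalence of norms on polynomials of degree less
than $j$,
\[
 G_x(y)\le Cr^{-n}\int_{B(y,r)}G_x+Cr^j\|G_x\|_{C^j}
 \le Cr^{-n}\int_{B(y,r)}G_x+C .
\]
For small $x$ we have $\psi(x)=\psi(t)=1$. By \eqref{eq:defQ}, the measures
$G_x\,dV_{h_x}$ and $G_t\,dV_{h_t}$ are then the push-forwards under $y_x$ and
$y_t$ of the same nonnegative measure on $\supp\chi$, up to the factors
$|\zeta|^{-1}\in[1,2]$. By \eqref{eq:end}, $y_x$ and $y_t$ differ by $O(r)$. So
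\[
 \int_{B(y,r)}G_x\le C\int_{B(y,Cr)}G_t\le Cr^n(\Lambda(t)+1).
\]
This proves \eqref{eq:recursion}. Thus $\N_g$ is unbounded for every $s\ge s_0$.

Now let $n\ge2$ and $s>s_0$, and suppose that there is no $u$ as in the
statement. By Theorem \ref{thm:main} there is an inverse
$\N_g^{-1}:H^{1,\delta}\to H^{0,\delta}$. By the closed graph theorem it is
bounded $H^{s+1,\delta}\to H^{s,\delta}$. Hence $T=Q\N_g^{-1}=Id-P\N_g^{-1}$ is
bounded on $H^{s+1,\delta}$. By Proposition \ref{prop:Q} it also maps
$H^{1,\delta}$ to $H^{1+\theta,\delta+\theta}$. Interpolation shows that $T$ is
compact on $H^{s_0+1,\delta}$ and that
$\N_g^{-1}:H^{s_0+1,\delta}\to H^{s_0,\delta}$ is bounded. We have
\[
 \|w\|_{s_0+1,\delta}\le C\|\N_g^{-1}w\|_{s_0,\delta}+\|Tw\|_{s_0+1,\delta}.
\]
Since $\N_g^{-1}$ is injective, the usual compactness argument removes the last
term. For $f\in C_c^\infty(\cM)$ we may take $w=\N_gf$, which lies in
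$x^nC^\infty(M)\subset H^{s_0+1,\delta}$. This shows that $\N_g$ is bounded at
the index $s_0$, a contradiction.
\end{proof}

\subsection{An Unstable Surface}

The example is a surface of revolution. We prescribe its scattering relation by
Abel inversion, as in the Herglotz--Wiechert method. The cancellation between
the two ends of a geodesic comes from near extremizers of Hilbert's inequality.

\begin{proof}[Proof of Theorem \ref{thm:surface}]
\emph{Step 1: a family of surfaces.} In polar coordinates $(\rho,y)$ on $\R^2$
consider $g=\nu(\rho)^2d\rho^2+\rho^2dy^2$. A geodesic with angular momentum
$\eta=\rho^2\dot y>0$ sweeps out the angle
\[
 \Theta(\eta)=2\int_\eta^\infty\frac{\eta\,\nu(\rho)\,d\rho}{\rho\sqrt{\rho^2-\eta^2}},
 \qquad\text{and conversely}\qquad
 \nu(\rho)=-\frac{\rho^2}\pi\int_\rho^\infty
 \frac{(\Theta/\eta)'\,d\eta}{\sqrt{\eta^2-\rho^2}} .
\]
The hyperbolic plane has $\nu_0=(1+\rho^2)^{-1/2}$ and $\Theta_0=2\arccot\eta$.
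Let $\Theta$ be any smooth nonincreasing function equal to $\Theta_0$ outside
$[1/2,3]$, and define $\nu$ by the second formula. Then $\nu>0$. Also
$(\nu-\nu_0)/\rho^2$ is a smooth function of $\rho^2$ which vanishes for
$\rho\ge3$. So $g$ is a smooth AH metric. It is non-trapping because
$\nu^2\dot\rho^2=1-\eta^2/\rho^2$.

To see that $g$ has no conjugate points, consider the metrics given by
$\Theta_t=(1-t)\Theta_0+t\Theta$, $0\le t\le1$. Fix incoming data
$(y_0,\eta_0)$, and let $J_t$ be the Jacobi field of the variation
$\p_{\eta_0}$. Its zeros are simple. For $t<1$ we have $\Theta_t'<0$. By
\eqref{eq:end} and \eqref{eq:J}, $J_t$ then has no zeros near either end,
locally uniformly in $t$. So the number of zeros is constant on $[0,1)$, and it
is zero for $t=0$. A zero of $J_1$ would persist for nearby $t$, so there is
none. Sturm's separation theorem now gives (H1).

\emph{Step 2: a consequence of stability.} Take $x$ and the Sobolev norms to be
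rotation invariant. Let $\Pi_k$ be the projection onto the functions
$e^{iky}f_k(\rho)$, which commutes with $\N_g$. By \eqref{eq:Qloc}, the kernel
of $Q\Pi_k$ is in $xx'C^\infty(M^2)$. On the range of $\Pi_k$, the operator
$\N_g=P+Q\Pi_k$ is therefore bounded for all $(s,\delta)\in\cD_0$, and
$Id-B\N_g$ is regularizing on $\cD_0$. So it has closed range, and its nullspace
does not depend on $(s,\delta)$.

Suppose that \eqref{eq:stab} holds on $C_c^\infty(\cM)$ for some
$(s,\delta)\in\cD_0$. Then these nullspaces are trivial. By duality, $\N_g$ is
invertible on the range of $\Pi_k$ for all indices in $\cD_0$, and the inverses
are compatible. Their norms are bounded uniformly in $k$ at $(s,\delta)$. The
same then holds at $(-s-1,-\delta)$ by duality, and at $(-1/2,0)$ by
interpolation. Apply the Cauchy--Schwarz inequality for the nonnegative form
\eqref{eq:santalo} to $f$ and $\N_g^{-1}v$. We get
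\begin{equation}\label{eq:CS}
 |\langle f,v\rangle|^2\le\langle\N_gf,f\rangle\langle v,\N_g^{-1}v\rangle
 \le C\|If\|_{L^2(\G)}^2\|v\|_{1/2,0}^2
\end{equation}
for all $f,v\in\Pi_kC_c^\infty(\cM)$, with $C$ independent of $k$. We will
choose $\Theta$ so that \eqref{eq:CS} fails.

\emph{Step 3: test functions.} Given $F\in C_c^\infty((0,\infty))$, put
\[
 \kappa=\frac k{2\rho^2},\qquad f=e^{iky}\kappa F(\kappa),\qquad v=\frac\rho kf,
 \qquad\widehat F(\eta)=\int e^{-i\kappa\eta}F(\kappa)\,d\kappa .
\]
Let $k\to\infty$. On $\supp f$ we have $\rho\asymp\sqrt k$, so the metric is
hyperbolic there, and all the error terms below are uniform in $\Theta$. Since
$dV_g=(1+O(1/k))\,d\rho\,dy$,
\begin{equation}\label{eq:fv}
 \langle f,v\rangle=\tfrac\pi2\|F\|_{L^2}^2+o(1),\qquad
 \|v\|_{1/2,0}^2\le C\|F\|_{L^2}^2+o(1),
\end{equation}
with $C$ independent of $F$. For the second bound, split $v$ into dyadic pieces
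$v_i$ in $\rho$. Then use
$\|v\|_{1/2,0}^2\le C\sum_i\|v_i\|_{0,0}\|v_i\|_{1,0}$, together with
$\|v_i\|_{0,0}=O(k^{-1/4})$ and
$\|v_i\|_{1,0}\le C\|kv_i/\rho\|_{0,0}+O(k^{-1/4})$.

Parametrize geodesics by $\eta$ and the angle $y_*$ of closest approach to the
origin. The measure on $\G$ is $dy_*d\eta$, and $|If|$ is even in $\eta$. For
$\eta>0$ in a bounded set, on the two halves of the geodesic within $\supp f$,
\[
 k(y-y_*)=\pm\big(k\Theta(\eta)/2-\kappa\eta\big)+O(1/k),\qquad
 |dt|=(1+O(1/k))\frac{|d\kappa|}{2\kappa}.
\]
For all $\eta$ we have $\frac d{dt}e^{iky}=2i\kappa\eta\,e^{iky}$, and an
integration by parts gives $|If|\le\|F'\|_{L^1}/|\eta|$. It follows that
\begin{equation}\label{eq:If}
 \|If\|^2_{L^2(\G)}=\pi\int_0^\infty
 \big|\widehat F(\eta)+e^{-ik\Theta(\eta)}\widehat F(-\eta)\big|^2d\eta+o(1).
\end{equation}

\emph{Step 4: the choice of $\Theta$.} The Fourier transform of $\sgn$ is
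$-2i/\kappa$ for $\kappa>0$. So for real $\phi\in C_c^\infty((0,\infty))$ with
$\|\phi\|_{L^2}=1$,
\[
 \int_\R\big|\widehat\phi(\eta)+i\sgn(\eta)\widehat\phi(-\eta)\big|^2d\eta
 =4\pi-4\iint\frac{\phi(\kappa)\phi(\kappa')}{\kappa+\kappa'}\,d\kappa\,d\kappa' .
\]
The constant $\pi$ in Hilbert's inequality is sharp \cite[Theorem 316]{HLP52}.
Thus we can choose $\phi=\phi_j$ so that this quantity is at most $j^{-2}$. It
is unchanged by $L^2$-normalized dilations of $\phi$.

Fix disjoint intervals $[\eta_j-e_j,\eta_j+e_j]\subset(1,2)$, $j\ge1$. Dilate
$\phi_j$, and then choose $d_j\in(0,e_j)$, so that $\widehat\phi_j$ has $L^2$
norm at most $1/j$ outside $\{d_j<|\eta|<e_j\}$. For $|c|=1$ put
\[
 F_{j,c}=(e^{i\eta_j\kappa}+i\bar c\,e^{-i\eta_j\kappa})\phi_j .
\]
Choose an integer $k_j\ge\max(4^j,d_j^{-j})$ so large that the errors in
\eqref{eq:fv} and \eqref{eq:If}, for $F=F_{j,c}$ and $k=k_j$, are at most $1/j$
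for all $c$ and $\Theta$. Let $0\le\beta\in C_c^\infty((-1,1))$ have integral
$1$, and require that on $[1,2]$
\[
 -\Theta'(\eta)=\sum_j\frac\pi{k_jd_j}\,\beta\Big(\frac{\eta-\eta_j}{d_j}\Big).
\]
The series converges in $C^\infty$. Its integral is at most $\pi/3$, which is
less than $\Theta_0(1/2)-\Theta_0(3)=\pi/2$. So there is a $\Theta$ as in Step 1
with this property.

The phase $k_j\Theta$ drops by exactly $\pi$ across $\eta_j$. Hence
$e^{-ik_j\Theta}=c_j\sgn(\eta-\eta_j)$ on $\{d_j<|\eta-\eta_j|<e_j\}$, for a
constant $c_j$ of modulus one. Take $F_j=F_{j,c_j}$. Then
$\|F_j\|^2_{L^2}\to2$, and in $L^2(0,\infty)$,
\[
 \widehat F_j(\eta)+e^{-ik_j\Theta}\widehat F_j(-\eta)
 =\widehat\phi_j(\eta-\eta_j)+i\sgn(\eta-\eta_j)\widehat\phi_j(\eta_j-\eta)+O(1/j)
 =O(1/j).
\]
The corresponding test functions satisfy $\|If_j\|_{L^2(\G)}\to0$,
$\langle f_j,v_j\rangle\to\pi$ and $\|v_j\|_{1/2,0}=O(1)$. This contradicts
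\eqref{eq:CS}.
\end{proof}

\begin{thebibliography}{GGSU19}

\bibitem[BC91]{BC91} C.~A. Berenstein and E.~Casadio Tarabusi, Inversion
formulas for the $k$-dimensional Radon transform in real hyperbolic spaces,
\emph{Duke Math. J.} 62 (1991).

\bibitem[DG16]{DG16} S.~Dyatlov and C.~Guillarmou, Pollicott--Ruelle resonances
for open systems, \emph{Ann. Henri Poincar\'e} 17 (2016).

\bibitem[Ebe73]{Ebe73} P.~Eberlein, When is a geodesic flow of Anosov type?~I,
\emph{J. Differential Geom.} 8 (1973).

\bibitem[Ept22]{Ept22} N.~Eptaminitakis, Stability estimates for the X-ray
transform on simple asymptotically hyperbolic manifolds, \emph{Pure Appl. Anal.}
4 (2022). Numbering follows the April 2021 version, arXiv:2104.01674.

\bibitem[EG21a]{EG21a} N.~Eptaminitakis and C.~R. Graham, Asymptotically
hyperbolic manifolds with boundary conjugate points but no interior conjugate
points, \emph{J. Geom. Anal.} 31 (2021).

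\bibitem[EG21b]{EG21b} N.~Eptaminitakis and C.~R. Graham, Local X-ray transform
on asymptotically hyperbolic manifolds via projective compactification,
\emph{New Zealand J. Math.} 52 (2021).

\bibitem[EGr26]{EGr26} N.~Eptaminitakis and H.~Grebnev, The non-Abelian X-ray
transform on simple asymptotically hyperbolic surfaces, arXiv:2611.02264.

\bibitem[FSU08]{FSU08} B.~Frigyik, P.~Stefanov and G.~Uhlmann, The X-ray
transform for a generic family of curves and weights, \emph{J. Geom. Anal.} 18
(2008).

\bibitem[GGSU19]{GGSU19} C.~R. Graham, C.~Guillarmou, P.~Stefanov and
G.~Uhlmann, X-ray transform and boundary rigidity for asymptotically hyperbolic
manifolds, \emph{Ann. Inst. Fourier} 69 (2019). Numbering follows
arXiv:1709.05053.

\bibitem[Gui17]{Gui17} C.~Guillarmou, Lens rigidity for manifolds with
hyperbolic trapped sets, \emph{J. Amer. Math. Soc.} 30 (2017).

\bibitem[HLP52]{HLP52} G.~H. Hardy, J.~E. Littlewood and G.~P\'olya,
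\emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem[H\"or90]{Hor90} L.~H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem[Maz91]{Maz91} R.~Mazzeo, Elliptic theory of differential edge
operators~I, \emph{Comm. Partial Differential Equations} 16 (1991).

\bibitem[MM87]{MM87} R.~Mazzeo and R.~B. Melrose, Meromorphic extension of the
resolvent on complete spaces with asymptotically constant negative curvature,
\emph{J. Funct. Anal.} 75 (1987).

\bibitem[MSU15]{MSU15} F.~Monard, P.~Stefanov and G.~Uhlmann, The geodesic ray
transform on Riemannian surfaces with conjugate points, \emph{Comm. Math. Phys.}
337 (2015).

\bibitem[SU04]{SU04} P.~Stefanov and G.~Uhlmann, Stability estimates for the
X-ray transform of tensor fields and boundary rigidity, \emph{Duke Math. J.} 123
(2004).

\bibitem[UV16]{UV16} G.~Uhlmann and A.~Vasy, The inverse problem for the local
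geodesic ray transform, \emph{Invent. Math.} 205 (2016).

\bibitem[Yom87]{Yom87} Y.~Yomdin, Volume growth and entropy, \emph{Israel J.
Math.} 57 (1987).

\end{thebibliography}

\end{document}
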